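\documentclass[preprint,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\phb}{\overline{\phi}}
\newcommand{\db}{\overline{\delta}}

\begin{document}
\title{Non-Resonant TeV Scale Leptogenesis From Doubly Charged Particles With $SU(2)_R$ Broken At $10^{14}$ GeV}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a supersymmetric $SU(2)_L\times SU(2)_R\times U(1)_{B-L}$ model in which thermal inflation is followed by TeV scale leptogenesis without any mass degeneracy. The field that reheats the universe has vanishing vev, so baryogenesis places no upper limit on the intermediate scale $M_I$. The asymmetry arises from decays of the heavier doubly charged Higgs scalar and is obtained in closed form. The charge conserving vacuum is shown to be the unique global minimum at tree level. We give an example with $M_I=10^{14}$ GeV, a hundred times the scale previously reached in this class of models and close to the limit set by perturbativity. The lighter doubly charged scalar can have a mass of $1-2$ TeV. The measured $\theta_{13}$ is accommodated but not predicted.
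\end{abstract}
\maketitle

In a supersymmetric theory with a flat direction, a gauge symmetry can be broken at a scale $M_I$ far above the mass of the field that breaks it. Such a `flaton' drives a short period of thermal inflation, which dilutes unwanted relics together with any earlier baryon asymmetry \cite{TI}. Regenerating the asymmetry becomes harder as $M_I$ grows. A flaton of mass $m$ normally has a width of order $m^3/M_I^2$, so the final temperature $T_f$ falls as $1/M_I$. Once $T_f$ is below the sphaleron freeze-out temperature, the baryon yield from its decays falls as $T_f^5$ \cite{lowT}.

Resonant leptogenesis after thermal inflation was realized in \cite{DHSS} for $M_I\sim10^8$ GeV. Dar, Shafi and Sil \cite{DSS} raised this to $10^{12}$ GeV in a model based on $G_{221}=SU(2)_L\times SU(2)_R\times U(1)_{B-L}$. It has a 27 TeV flaton, two nearly degenerate 8 TeV right-handed neutrinos and TeV mass doubly charged particles. They found $10^{12}$ GeV to be an upper limit for soft masses of a few TeV. Their prediction $\tan2\theta_{13}\lesssim0.02$ has since been excluded \cite{DB}, and the model has two further difficulties.\footnote{In the notation of \cite{DSS}, the first two columns of $m_D$ are orthogonal. The phases of $x$ and $\xi$ can then be removed while the $12$ block of $m_D^\dagger m_D$ stays real and diagonal, so the resonant CP asymmetry vanishes. Also, $SU(2)_R$ requires the charged and neutral triplet components to share the negative soft mass squared $-M_s^2$ at $M_I$. The doubly charged mass-squared matrix then has eigenvalues $0$ and $-12M_s^2/7$.} Higher scales have been considered in $U(1)$ models, but there the asymmetry comes from an Affleck-Dine condensate \cite{JP}, or the universe is reheated to about $10^9$ GeV \cite{HJ}. Here we keep the gauge group, the triplet flatons and the non-thermal TeV scale leptogenesis of \cite{DSS}, and remove both the limit on $M_I$ and the mass degeneracy.

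Two ingredients are needed. The first is a flat direction with a point of enhanced symmetry at each end. Such a direction, involving the Higgs doublets, was noted in \cite{DLS} and used for thermal inflation by Hindmarsh and Jones \cite{HJ}. We replace the doublets by a weakly coupled singlet, which makes $T_f$ low and independent of $M_I$. The second is a new source of asymmetry, namely the two doubly charged scalars that the triplets leave at the TeV scale. We couple them to a pair of singly charged singlets, so that the light fields are those of the supersymmetric Zee-Babu model \cite{ZB}. CP is then violated through self-energy mixing, as for the superheavy triplets of \cite{MS}. Non-resonant TeV scale leptogenesis from the decays of neutral singlets has been studied in other settings \cite{NR}, including an extended Zee-Babu model. Charged particles can do the job here because they are produced non-thermally and decay before they can annihilate.

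The superfields are listed in Table I. We write
\begin{equation}
\phi=\begin{pmatrix}\phi^-/\sqrt2&\phi^0\\ \delta&-\phi^-/\sqrt2\end{pmatrix},\qquad
\phb=\begin{pmatrix}\phb^+/\sqrt2&\db\\ \phb^0&-\phb^+/\sqrt2\end{pmatrix},
\end{equation}
where $\delta$ and $\db$ have electric charges $-2$ and $+2$, and define $X=\Tr\phb\phi$ and $Z=\frac14\Tr\phi^2\,\Tr\phb^2$. The superpotential is
\begin{eqnarray}\label{W}
W&=&\kappa S\left(X+\frac{\psi^2}{2}-M^2\right)+\frac{\mu_\psi}{2}\psi^2+(\mu_\delta+y\psi)\frac{Z}{M^2}+\frac{\gamma_{ij}}{2}L^c_iL^c_j\phi\nonumber\\
&+&\frac{\lambda}{4M}\left(\Tr\phi^2\,h^+h^++\Tr\phb^2\,h^-h^-\right)+M_hh^+h^-+fh^+L_2L_3+W_0\,,
\end{eqnarray}
where $W_0$ contains the usual Yukawa couplings and the $\mu$ term.\footnote{As in \cite{DSS}, realistic quark masses and mixings need additional heavy fields, which we do not specify.} We take $\kappa$ of order unity, and $\mu_\psi$, $\mu_\delta$ and $M_h$ in the TeV range. The coefficients are real except for $\lambda=|\lambda|e^{i\Theta/2}$ and the $\gamma_{ij}$, of which $\gamma\equiv\gamma_{33}$ is real and dominant. The scale $M$ is an input, as the cutoff is in \cite{DSS}. We do not derive Eq.~(\ref{W}) from a symmetry, but its form is protected by the non-renormalization theorem.

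\begin{table}[b]
\begin{tabular}{|c|c|c|c|c|c|c|c|}
\hline
Fields&$\phi$&$\phb$&$S,\ \psi$&$h^\pm$&$L_i$&$L_i^c$&$H$\\
\hline
$G_{221}$&$(1,3,-2)$&$(1,3,2)$&$(1,1,0)$&$(1,1,\pm2)$&$(2,1,-1)$&$(1,2,1)$&$(2,2,0)$\\
\hline
\end{tabular}
\caption{Quantum numbers of the Higgs and lepton superfields.}
\end{table}

The K\"ahler potential is canonical, and the soft scalar potential at the scale $M$ is
\begin{equation}
V_{\rm soft}=m_\phi^2\,\Tr(\phi^\dagger\phi+\phb^\dagger\phb)+m_\psi^2|\psi|^2+\ldots,\qquad 0<m_\phi^2<m_\psi^2\ll\kappa^2M^2 .
\end{equation}
The dots stand for positive masses squared of the other scalars. We set the holomorphic soft scalar terms to zero and ignore electroweak breaking at this stage.

Supersymmetric models with $SU(2)_R$ triplets tend to break electric charge \cite{KM}, unless higher dimensional operators or loops intervene \cite{CM}. In our case the global minimum can be found exactly. Let $C=X+\psi^2/2-M^2$. The Cauchy-Schwarz and triangle inequalities give
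\begin{equation}
\Tr(\phi^\dagger\phi+\phb^\dagger\phb)+|\psi|^2\ \geq\ 2|X|+|\psi|^2\ \geq\ 2M^2-2|C|\,.
\end{equation}
All $F$ and $D$ terms are non-negative, and that of $S$ is $\kappa^2|C|^2$. For arbitrary field values we therefore have
\begin{equation}\label{bound}
V\ \geq\ \kappa^2|C|^2+2m_\phi^2(M^2-|C|)+(m_\psi^2-m_\phi^2)|\psi|^2\ \geq\ 2m_\phi^2M^2-\frac{m_\phi^4}{\kappa^2}\,.
\end{equation}
Equality requires $\psi=0$, $C=-m_\phi^2/\kappa^2$ and $\phb=\phi^\dagger$, with all other scalars zero. It also requires $F_\psi=yZ/M^2=0$. Since $Z=|\Tr\phi^2|^2/4$ when $\phb=\phi^\dagger$, any $y\neq0$ forces $\Tr\phi^2=0$. A traceless $2\times2$ matrix with this property is nilpotent, so a gauge transformation brings the fields to
\begin{equation}\label{vac}
\phi^0=\phb^0=M_I\equiv\sqrt{M^2-m_\phi^2/\kappa^2}\simeq M\,,
\end{equation}
with the other components zero. Conversely, at this point the $D$ terms and all $F$ terms except that of $S$ vanish, and the bound is attained. Thus the charge conserving vacuum is the unique global minimum up to gauge transformations. It preserves matter parity, and there are no degenerate vacua to form domain walls.

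Consider next the flat direction $\psi=\sqrt2M\sin\theta$, $\phi^0=\phb^0=M\cos\theta$. The $F$ terms of $\phi^0$, $\phb^0$ and $\psi$ add up to $2M^2(|\kappa S|^2\cos^2\theta+|\kappa S+\mu_\psi|^2\sin^2\theta)$. Minimizing over $S$, adding $V_{\rm soft}$ and subtracting the vacuum energy, we find
\begin{equation}
V(\theta)=2M^2\sin^2\theta\,\left(m_\psi^2-m_\phi^2+\mu_\psi^2\cos^2\theta\right).
\end{equation}
For $m_0^2\equiv m_\psi^2-m_\phi^2-\mu_\psi^2>0$ this decreases monotonically from $\theta=\pi/2$ to $\theta=0$. At $\theta=\pi/2$ the symmetry $G_{221}$ is unbroken, the energy density is $V_0=2M^2(m_\psi^2-m_\phi^2)$, and the flaton has mass squared $-m_0^2$. Gauge interactions add a thermal mass squared of order $T^2$, which holds the system there down to $T\sim m_0$. We assume that primordial inflation leaves the universe hot and in this phase, with a uniform sign of $\psi$. For the parameters of Table II, $V_0^{1/4}\simeq1.7\times10^9$ GeV and $m_0\simeq12$ TeV, which gives about 11 {\it e}-foldings of thermal inflation. Afterwards the system oscillates about $\theta=0$, where the oscillating field is $\psi$.

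In the vacuum (\ref{vac}) the neutral and singly charged triplet components, $S$ and the right-handed neutrinos are heavy. Using $\Tr\phi^2=2M_I\delta$, $Z=M_I^2\delta\db$ and $\kappa^2\langle C\rangle=-m_\phi^2$, the new light fields are described by
\begin{eqnarray}
W_{\rm eff}&=&\frac{\mu_\psi}{2}\psi^2+(\mu_\delta+y\psi)\delta\db+\frac{\gamma}{2}\delta\tau^c\tau^c+\frac{\lambda}{2}(\delta h^+h^++\db h^-h^-)+M_hh^+h^-+fh^+L_2L_3\,,\nonumber\\
V_{\rm soft}&=&m_\phi^2(|\delta|^2+|\db|^2)+m_\psi^2|\psi|^2-m_\phi^2\left(\delta\db+\psi^2/2+{\rm h.c.}\right)+\ldots\label{eff}
\end{eqnarray}
The scale $M_I$ has dropped out. It re-enters only through the running, which is dominated by hypercharge. The one-loop coefficient is $11+8+2=21$, from the MSSM, $(\delta,\db)$ and $h^\pm$ respectively, so that
\begin{equation}\label{run}
\alpha_Y^{-1}(M_I)\simeq94-\frac{21}{2\pi}\ln\frac{M_I}{5\ {\rm TeV}}\,.
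\end{equation}
This equals $14.7$ for $M_I=10^{14}$ GeV. Running down to the TeV scale multiplies $\mu_\delta$, $y$ and the soft $\delta\db$ term by $R=[94\,\alpha_Y(M_I)]^{8/21}\simeq2$. From now on the superpotential parameters denote their TeV scale values.

The mass eigenstates are $\Delta_{1,2}=(\delta\pm\db^*)/\sqrt2$ and the real fields in $\psi=(\psi_1+i\psi_2)/\sqrt2$, with
\begin{equation}\label{mass}
m_{1,2}^2=\mu_\delta^2+(1\mp R)\,m_\phi^2\,,\qquad m_{\psi_{1,2}}^2=m_\psi^2+\mu_\psi^2\mp m_\phi^2\,.
\end{equation}
The Dirac fermions $\tilde\delta$ and $\tilde h$ have masses $\mu_\delta$ and $M_h$. The running $m_1^2$ stays positive at every scale if $m_\phi^2<4\mu_\delta^2/R^2$, as in our examples. We take a light bino (about 300 GeV), left-handed sleptons at 2 TeV, and the right-handed sleptons and the scalars $h^\pm$ at 6 TeV. The bino mass and the Yukawa couplings shift $m_{1,2}^2$ by a few TeV$^2$, which can be absorbed in $\mu_\delta$ and $m_\phi$.

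\begin{table}[t]
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline
$M_I$ (GeV)&$\mu_\delta$&$m_\phi$&$m_\psi$&$\mu_\psi$&$M_h$&$\gamma=|\lambda|$&$f$&$y$\\
\hline
$10^{14}$&$5$&$\sqrt{21}$&$20$&$-15$&$4$&$0.3$&$5\times10^{-3}$&$5\times10^{-9}$\\
\hline
\end{tabular}
\caption{A sample set of parameters, with masses other than $M_I$ in TeV. It gives $m_1=2.0$ TeV, $m_2=9.4$ TeV, $m_{\psi_1}=24.6$ TeV and $m_{\psi_2}=25.4$ TeV.}
\end{table}

The coupling $y$ that selects the vacuum also lets $\psi$ decay. Eq.~(\ref{eff}) contains the Yukawa coupling $y\psi\tilde\delta\tilde{\db}$ and the cubic terms
\begin{equation}
V\supset\frac{y}{\sqrt2}\Big\{\psi_1\left[(2\mu_\delta+\mu_\psi)|\Delta_1|^2+(2\mu_\delta-\mu_\psi)|\Delta_2|^2\right]+2\mu_\psi\psi_2\,{\rm Im}(\Delta_2\Delta_1^*)\Big\}.
\end{equation}
The widths are
\begin{eqnarray}
\Gamma_{\psi_1}&=&\frac{y^2}{16\pi m_{\psi_1}}\left[m_{\psi_1}^2\beta_{\tilde\delta\tilde\delta}^3+\frac{(2\mu_\delta+\mu_\psi)^2}{2}\beta_{11}+\frac{(2\mu_\delta-\mu_\psi)^2}{2}\beta_{22}\right]\simeq0.55\,y^2\ {\rm TeV}\,,\nonumber\\
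\Gamma_{\psi_2}&=&\frac{y^2}{16\pi m_{\psi_2}}\left[m_{\psi_2}^2\beta_{\tilde\delta\tilde\delta}+\mu_\psi^2\beta_{12}\right]\simeq0.62\,y^2\ {\rm TeV}\,,
\end{eqnarray}
where each $\beta$ is twice the daughter momentum divided by the parent mass. The mean number ${\cal N}$ of $\Delta_2$ or $\Delta_2^*$ per decay is $0.60$ for $\psi_1$ and $0.245$ for $\psi_2$. Since the widths are nearly equal, we treat the two fields as one fluid with the energy-weighted width $\Gamma$. However the energy is shared between them, ${\cal N}\geq0.245$. We define $T_f$ by
\begin{equation}\label{tf}
\Gamma=\left(\frac{\pi^2g_*}{90}\right)^{1/2}\frac{T_f^2}{M_P}\,,\qquad T_f\simeq100\ {\rm GeV}\left(\frac{y}{5\times10^{-9}}\right),
\end{equation}
with $g_*\simeq107$ and $M_P=2.4\times10^{18}$ GeV. Thus $\Gamma\simeq1.4\times10^{-14}$ GeV, whatever the value of $M_I$.

As usual in flaton cosmology, we need $\psi$ to dominate the energy density before it decays. The end of thermal inflation also excites the charged directions, which turn quickly into radiation. We estimate their effect as follows. Non-perturbative losses from $\psi$ require $y|\psi|\gtrsim m_{\psi_i}$, because narrow resonances at smaller amplitude are blocked by the thermal masses of the daughters \cite{MN}. Hence $\psi$ keeps a fraction $r\gtrsim m_{\psi_i}^2/(2y^2M^2)\sim10^{-3}$ of $V_0$. Thermal dissipation, at a rate below $y^2T$, is slower than the expansion. At $T=180$ GeV, where $\rho_\psi\simeq2\times10^{12}$ GeV$^4$, the early radiation has redshifted to a fraction $r^{-4/3}(\rho_\psi/V_0)^{1/3}\lesssim10^{-4}$ of $\rho_\psi$. This is negligible compared with the radiation from $\psi$ decay, so our results do not depend on $r$.

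We now turn to the CP asymmetry. The scalar $\Delta_2$ has three open two-body channels: $\tau^-\tau^-$, $\tilde\delta\tilde B$ and $\tilde h^-\tilde h^-$. The second is followed by $\tilde\delta\to\Delta_1\tilde B$ and $\Delta_1\to\tau^-\tau^-$, so the first two both end in states with lepton number $L=2$. Each $\tilde h^-$ decays into a lepton and a slepton, with
\begin{equation}
\Gamma_{\tilde h}=\frac{f^2M_h}{8\pi}\left(1-\frac{m_{\tilde\ell}^2}{M_h^2}\right)^2\simeq2\times10^{-3}\ {\rm GeV}\,,
\end{equation}
so the third channel ends in $L=4$. For $\Delta_1$ and $\tilde\delta$ the $L=4$ channels are closed, and their decays generate no asymmetry. On average, therefore, each $\Delta_2$ or $\Delta_2^*$ yields the lepton number
\begin{equation}
\epsilon=\frac{\Gamma(\Delta_2\to\tilde h^-\tilde h^-)-\Gamma(\Delta_2^*\to\tilde h^+\tilde h^+)}{\Gamma_2}\,,
\end{equation}
where $\Gamma_2$ is the total width.

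The sector made of $\delta$, $\db$, $h^\pm$ and the hypercharge multiplet is invariant under the charge conjugation $\delta\leftrightarrow\db$, $h^+\leftrightarrow h^-$, which takes $\Delta_2$ to $-\Delta_2^*$. Loops within this sector, including bino exchange, cannot contribute to $\epsilon$. At one loop only the $\Delta_2$--$\Delta_1$ transition through an on-shell $\tau$ pair remains.

Let $A_i^c$ be the tree amplitude for $\Delta_i$ to go into channel $c$. Define $\Gamma^c_{ij}=(2m_2)^{-1}\int d\Phi_c\sum A_i^{c*}A_j^c$ at $p^2=m_2^2$, with the sum over spins and the factor $1/2$ for identical particles included in $d\Phi_c$. Both scalars couple to $\tau^c\tau^c$ with strength $\gamma/\sqrt2$. Their couplings to the two chiralities of the $\tilde h$ pair are $u_i=\lambda(1,1)/\sqrt2$ and $v_i=\lambda^*(1,-1)/\sqrt2$. With $\beta_h=(1-4M_h^2/m_2^2)^{1/2}$,
\begin{eqnarray}
\Gamma^\tau_{ij}&=&\frac{\gamma^2m_2}{64\pi}\,,\nonumber\\
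\Gamma^h_{ij}&=&\frac{\beta_h}{32\pi m_2}\left[(u_i^*u_j+v_i^*v_j)(m_2^2-2M_h^2)-2M_h^2(u_i^*v_j+v_i^*u_j)\right].
\end{eqnarray}
In particular, $\Gamma^h_{21}=i\beta_h|\lambda|^2M_h^2\sin\Theta/(16\pi m_2)$. The absorptive part of the $\tau$ loop changes the amplitude to
\begin{equation}
A_2^h-\frac{im_2\Gamma^\tau_{12}}{m_2^2-m_1^2}\,A_1^h\,.
\end{equation}
The rate is then $\Gamma^h_{22}+2m_2\,{\rm Im}(\Gamma^h_{21}\Gamma^\tau_{12})/(m_2^2-m_1^2)$, and the second term changes sign for the antiparticle. We obtain
\begin{equation}\label{eps}
\epsilon=\frac{\gamma^2|\lambda|^2\beta_h}{256\pi^2}\,\frac{M_h^2}{m_2^2-m_1^2}\,\frac{m_2}{\Gamma_2}\,\sin\Theta\,,\qquad
\Gamma_2=\frac{g_Y^2m_2}{2\pi}\left(1-\frac{\mu_\delta^2}{m_2^2}\right)^2+\Gamma^\tau_{22}+\Gamma^h_{22}\,,
\end{equation}
where $g_Y^2\simeq0.134$ and the bino mass is neglected. Table II gives $\beta_h=0.52$, $\Gamma_2\simeq110$ GeV and $\epsilon\simeq2.7\times10^{-5}\sin\Theta$. The two scalars differ in mass by a factor of almost five, so no resonance is involved.

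To convert $\epsilon$ into a baryon asymmetry we need the thermal history. Let $a$ be the scale factor and ${\cal H}$ the expansion rate. Then $\rho_\psi a^3=Ee^{-\Gamma t}$ with $E$ constant, and the radiation density obeys $d(\rho_ra^4)/dt=\Gamma Ee^{-\Gamma t}a$. For $\Gamma t\ll1$ we have ${\cal H}=2/(3t)$ and $\rho_r=\frac65\Gamma{\cal H}M_P^2$, that is
\begin{equation}\label{Tt}
\Gamma t=\frac{4}{15}\left(\frac{T_f}{T}\right)^4,\qquad{\cal H}=\frac52\,\Gamma\left(\frac{T}{T_f}\right)^4.
\end{equation}
At all times the total energy in a comoving volume is at most $E$, so the Friedmann equation gives $a^3\leq3Et^2/(4M_P^2)$. Using $\int_0^\infty x^{2/3}e^{-x}dx=0.903$ and writing $\rho_f=3\Gamma^2M_P^2$, the final value of $\rho_ra^4$ is at most $0.903\,E\,[9E/(4\rho_f)]^{1/3}$. The final comoving entropy ${\cal S}=(4\rho_f/3T_f)(\rho_ra^4/\rho_f)^{3/4}$ therefore satisfies
\begin{equation}\label{ent}
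E/{\cal S}\geq0.66\,T_f\,.
\end{equation}

Lepton number can be washed out only by processes that involve both $\gamma$ and $\lambda$, or equivalently by transitions between the $L=2$ and $L=4$ channels. Inverse decays into $\Delta_2$ and $\tau\tau\to\tilde h\tilde h$ carry the factors $e^{-m_2/T}$ and $e^{-2M_h/T}$, and processes with no on-shell $\tilde h$ or $h$ are suppressed by $f^4$. These are negligible at the temperatures of interest. The leading process is $\tilde h^-\tau^+\to\tilde h^+\tau^-$ by $\Delta_1$ exchange. For a $\tau$ of energy $\omega$ on a slow $\tilde h$, the spin-averaged squared amplitude is at most $2\gamma^2|\lambda|^2M_h^2\omega^2(1-\cos\vartheta)/m_1^4$, where $\vartheta$ is the scattering angle. Hence $\sigma\leq\gamma^2|\lambda|^2\omega^2/(8\pi m_1^4)$. With Boltzmann statistics, the rates per $\tilde h$ and per $\tau$ are
\begin{equation}\label{wo}
\Gamma_{\rm sc}\lesssim\frac{3\gamma^2|\lambda|^2T^5}{2\pi^3m_1^4}\,,\qquad
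\Gamma_W=\Gamma_{\rm sc}\sqrt{\frac{\pi}{2}}\left(\frac{M_h}{T}\right)^{3/2}e^{-M_h/T}.
\end{equation}

At $T=180$ GeV we find $\Gamma_{\rm sc}\lesssim5\times10^{-6}$ GeV $\ll\Gamma_{\tilde h}$, so the $\tilde h$ decay before they scatter. At the same temperature $\Gamma_W\lesssim1.4\times10^{-13}$ GeV and ${\cal H}=3.7\times10^{-13}$ GeV. Because $\Gamma_W$ falls exponentially, the washout accumulated from then on is
\begin{equation}
\int\Gamma_W\,dt\simeq\frac83\,\frac{T}{M_h}\,\frac{\Gamma_W}{\cal H}\bigg|_{180\ {\rm GeV}}\lesssim0.05\,.
\end{equation}
Scattering of $\tilde h$ on thermal $\Delta_1$, for which we estimate $\sigma v\lesssim|\lambda|^2g_Y^2/(\pi m_1^2)$, adds only about $5\%$ to $\Gamma_{\rm sc}$.

The sphaleron rate in the broken phase is $\ln(\Gamma_{\rm sph}/T^4)\simeq0.83\,T/{\rm GeV}-147.7$ \cite{DRT}. At $T=140$ GeV baryon number relaxes at the rate $\frac{39}{4}\Gamma_{\rm sph}/T^3\simeq200\,{\cal H}$, so the equilibrium relation $n_B=\frac{12}{37}n_{B-L}$ \cite{HT} still holds. We count only the decays that occur between 180 and 140 GeV. The other decays contribute with the same sign, since washout and sphaleron freeze-out merely reduce their effect. Combining Eqs.~(\ref{eps}), (\ref{Tt}) and (\ref{ent}),
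\begin{equation}\label{nb}
\left|\frac{n_B}{s}\right|\gtrsim\frac{12}{37}\,{\cal N}|\epsilon|\,\frac{0.66\,T_f}{m_{\psi_2}}\,\frac{4}{15}\left[\left(\frac{T_f}{140\ {\rm GeV}}\right)^4-\left(\frac{T_f}{180\ {\rm GeV}}\right)^4\right]\simeq2.5\times10^{-10}\,|\sin\Theta|\,.
\end{equation}
The neglected terms of relative order $\Gamma t\leq0.07$ and the residual washout amount to roughly ten percent. The asymmetry is continuous in $\Theta$, vanishes at $\Theta=0$, and is positive for $\sin\Theta<0$. The observed value $n_B/s=8.7\times10^{-11}$ \cite{Planck} is therefore obtained for some phase with $|\sin\Theta|\lesssim0.4$.

\begin{itemize}
\item Eq.~(\ref{nb}) contains only low energy parameters. Apart from the logarithmic running in Eq.~(\ref{mass}), it is independent of $M_I$. For a conventional flaton the corresponding yield falls as $M_I^{-5}$.

\item No degeneracy is needed because $\epsilon$ is not tied to the light neutrino masses, as it is for hierarchical right-handed neutrinos \cite{DI}. It does not depend on $f$, whereas the two-loop Zee-Babu mass is of order $f^2\gamma|\lambda|m_\tau^2/[(16\pi^2)^2M_h]\sim10^{-4}$ eV.

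\item The remaining limits on $M_I$ are unrelated to baryogenesis. Eq.~(\ref{run}) has a Landau pole at $8\times10^{15}$ GeV. For $M_I=10^{14}$ GeV the $G_{221}$ couplings can remain finite up to about $10^2M_I$, above the scale $4M/|\lambda(M_I)|\sim20M_I$ of the $\lambda$ operator. The unbroken matter parity also implies stable strings \cite{KLS}. Their tension, $G\mu\sim M_I^2/(8\pi M_P^2)\simeq7\times10^{-11}$ up to a logarithmic suppression, is near the pulsar timing limit of order $10^{-10}$ \cite{NG}. Both considerations apply to any model of this type with TeV mass doubly charged superfields, and they leave little room above $10^{14}$ GeV.
\end{itemize}

The light neutrino masses come from the type I seesaw, with $M_R=\gamma_{ij}(M_I)M_I$ and $m_D={\rm diag}(m_e,m_\mu,m_\tau)\tan\beta$. Any non-singular mass matrix $m_\nu$ is reproduced by choosing
\begin{equation}
M_R=-m_D\,m_\nu^{-1}\,m_D\,.
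\end{equation}
The hierarchy in $m_D$ makes $\gamma_{33}$ generically the dominant entry, as we assumed. The value $\gamma=0.3$ runs to $0.18$ at $10^{14}$ GeV, which corresponds to $\tan\beta\simeq10$ for $|(m_\nu^{-1})_{\tau\tau}|=(0.01\ {\rm eV})^{-1}$. The lightest right-handed neutrino then has a mass of order $10^6$ GeV or more and plays no part in reheating. The model can thus fit all the oscillation data, including $\sin^22\theta_{13}\simeq0.085$ \cite{DB}. It offers no relation among the mixing angles to replace the one in \cite{DSS}.

The lighter doubly charged scalar decays promptly and mainly into like-sign $\tau$ pairs. Its mass of 2 TeV is below the 2.9 TeV found in \cite{DSS}, and it can be lowered further. Taking $m_\phi^2=24$ TeV$^2$ in Table II gives $m_1=1$ TeV, $m_2=9.8$ TeV and $\epsilon\simeq2.5\times10^{-5}\sin\Theta$. Scattering on $\Delta_1$ now doubles the rate in Eq.~(\ref{wo}), and the accumulated washout is below $0.1$ for $T\leq160$ GeV. Replacing 180 GeV by 160 GeV in Eq.~(\ref{nb}) gives $1.4\times10^{-10}|\sin\Theta|$, which is still sufficient. The partner of the particle responsible for the baryon asymmetry can therefore lie in the range explored at the LHC.

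In summary, we have given a supersymmetric $G_{221}$ model in which thermal inflation is followed by non-resonant leptogenesis from TeV mass doubly charged scalars. A single coupling makes the charge conserving vacuum the unique tree-level global minimum and sets the final temperature, independently of the intermediate scale. With a flaton mass and final temperature close to those of \cite{DSS}, the observed baryon asymmetry is obtained for $M_I=10^{14}$ GeV instead of $10^{12}$ GeV. We have not addressed the dark matter abundance. It would also be worthwhile to find a family symmetry that fixes the $\gamma_{ij}$, since these couplings govern both $\theta_{13}$ and the decays of the doubly charged particles.

\begin{thebibliography}{99}

\bibitem{TI}
G.~Lazarides, C.~Panagiotakopoulos and Q.~Shafi, Phys.\ Rev.\ Lett.\ {\bf 56}, 557 (1986);
D.~H.~Lyth and E.~D.~Stewart, Phys.\ Rev.\ D {\bf 53}, 1784 (1996).

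\bibitem{lowT}
S.~Davidson, M.~Losada and A.~Riotto, Phys.\ Rev.\ Lett.\ {\bf 84}, 4284 (2000);
M.~A.~G.~Garcia, S.~E.~Henrich, W.~Ke and K.~A.~Olive, arXiv:2607.08663;
B.~Barman, A.~Basu, D.~Borah and N.~Das, arXiv:2607.09282.

\bibitem{DHSS}
S.~Dar, S.~Huber, V.~N.~Senoguz and Q.~Shafi, Phys.\ Rev.\ D {\bf 69}, 077701 (2004).

\bibitem{DSS}
S.~Dar, Q.~Shafi and A.~Sil, arXiv:hep-ph/0508037.

\bibitem{DB}
F.~P.~An {\it et al.} [Daya Bay Collaboration], Phys.\ Rev.\ Lett.\ {\bf 130}, 161802 (2023).

\bibitem{JP}
K.~S.~Jeong and W.-I.~Park, arXiv:2305.11143.

\bibitem{HJ}
M.~Hindmarsh and D.~R.~T.~Jones, arXiv:1301.4890.

\bibitem{DLS}
G.~R.~Dvali, G.~Lazarides and Q.~Shafi, Phys.\ Lett.\ B {\bf 424}, 259 (1998).

\bibitem{ZB}
A.~Zee, Nucl.\ Phys.\ B {\bf 264}, 99 (1986);
K.~S.~Babu, Phys.\ Lett.\ B {\bf 203}, 132 (1988);
M.~Aoki, S.~Kanemura, T.~Shindou and K.~Yagyu, arXiv:1005.5159.

\bibitem{MS}
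E.~Ma and U.~Sarkar, Phys.\ Rev.\ Lett.\ {\bf 80}, 5716 (1998).

\bibitem{NR}
T.~Hambye, arXiv:hep-ph/0111089;
C.-S.~Chen, C.~Q.~Geng and D.~V.~Zhuridov, arXiv:0806.2698;
K.~Harigaya and G.~Leone, arXiv:2608.19367.

\bibitem{KM}
R.~Kuchimanchi and R.~N.~Mohapatra, Phys.\ Rev.\ D {\bf 48}, 4352 (1993).

\bibitem{CM}
C.~S.~Aulakh, A.~Melfo and G.~Senjanovic, Phys.\ Rev.\ D {\bf 57}, 4174 (1998);
Z.~Chacko and R.~N.~Mohapatra, Phys.\ Rev.\ D {\bf 58}, 015003 (1998);
K.~S.~Babu and R.~N.~Mohapatra, arXiv:0807.0481.

\bibitem{MN}
K.~Mukaida and K.~Nakayama, arXiv:1208.3399.

\bibitem{DRT}
M.~D'Onofrio, K.~Rummukainen and A.~Tranberg, Phys.\ Rev.\ Lett.\ {\bf 113}, 141602 (2014).

\bibitem{HT}
J.~A.~Harvey and M.~S.~Turner, Phys.\ Rev.\ D {\bf 42}, 3344 (1990).

\bibitem{Planck}
N.~Aghanim {\it et al.} [Planck Collaboration], arXiv:1807.06209.

\bibitem{DI}
S.~Davidson and A.~Ibarra, Phys.\ Lett.\ B {\bf 535}, 25 (2002).

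\bibitem{KLS}
T.~W.~B.~Kibble, G.~Lazarides and Q.~Shafi, Phys.\ Lett.\ B {\bf 113}, 237 (1982).

\bibitem{NG}
A.~Afzal {\it et al.} [NANOGrav Collaboration], arXiv:2306.16219.

\end{thebibliography}
\end{document}
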